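# Approximating the simple modules of a string algebra: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huisgen-Zimmermann and Smalø attached to each simple module over a finite dimensional string algebra a possibly infinite string module. It decides whether the simple module can be approximated by modules of finite projective dimension, and it is the minimal approximation when one exists. We give a short proof of their theorem in its entirety. The proof uses neither the classification of the indecomposable modules nor the description of the maps between string modules, and band modules play no part in it. It is valid over any field.

## 1. Introduction

String algebras entered representation theory with the work of Gelfand and Ponomarev on the Lorentz group [6]. Their method, extended by Ringel [12] and by Butler and Ringel [3], divides the finite dimensional indecomposable modules into strings and bands. The classification does not by itself reveal how the category $\mathcal P^{<\infty}$ of finitely generated modules of finite projective dimension sits among all modules. Indeed, the first algebra for which $\mathcal P^{<\infty}$ was found not to be contravariantly finite is a string algebra [11].

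This problem was solved by Huisgen-Zimmermann and Smalø [10, Theorem 5], following an announcement in [9]. For each simple module $S$ they construct an eventually periodic word $w$. The module $S$ has a $\mathcal P^{<\infty}$-approximation exactly when $w$ is finite, and the string module $\operatorname{St}(w)$ is then the minimal one. In general, $\operatorname{St}(w)$ is a phantom in the sense of Happel and Huisgen-Zimmermann [7].

Their proof is the only one we know. It relies on the classification and on Crawley-Boevey's basis for the maps between string modules [4]. Maps out of band modules are factored through $\operatorname{St}(w)$ by a case analysis with companion matrices. For infinite $w$, approximations are excluded by two different arguments, according to the kind of periodicity. Recent work such as [14, 15] treats the syzygies and homological dimensions of these algebras.

Our purpose is to prove the theorem directly from the definition of a string algebra. There are three steps.

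* In any module, the least relation $qx=py$ satisfied by a top element $x$ splits a cyclic summand off the first syzygy (Proposition 2). Finite projective dimension therefore forbids all relations below a certain critical one.
* A map into a string module is a chain of linear functionals. If $w$ is assembled from the critical relations, the only obstructions to prolonging such a chain are forbidden relations. This factors all maps to $S$ at once (Lemma 9).
* A map from a large piece of a string back to the same string, compatible with the projection onto $S$, has determinant $1$ near the center (Lemma 10). This one fact gives minimality, the phantom property, uniqueness of $w$, and the absence of approximations for infinite $w$.

The only theorem we import is a general one of Auslander and Reiten. As in [10], it serves to pass from the simple modules to the whole category.

Several ingredients have precedents. The words, the rule "shortest path down, longest path up" that produces them, and the test modules $A_k$ below come from [10]. Our Corollary 4 is a form of [10, Proposition 16], which is deduced there from the classification. The modules $\Lambda(q,p)$, their occurrence in syzygies of strings, and the condition $qx\notin pJM$ appear in and around [7, Criterion 1], as does the case of Proposition 2 in which an arrow annihilates a top element. Our ordering of relations is a fragment of the customary ordering of words [6, 12, 5], and product string modules are studied in [13]. The two matching rules in the proof of Lemma 10 are those underlying [4].

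## 2. Conventions and prerequisites

Let $K$ be a field and $\Lambda=K\Gamma/I$ a finite dimensional string algebra, with vertices $e_1,\dots,e_n$ and radical $J$. Thus $I$ is an admissible ideal generated by paths, and at most two arrows start and at most two end at each vertex. Moreover, for each arrow $\alpha$ there is at most one arrow $\beta$ with $\beta\alpha\ne0$ and at most one arrow $\gamma$ with $\alpha\gamma\ne0$. The product $pq$ means $q$ followed by $p$.

Modules are left modules, not necessarily finitely generated. A *top element of type $e$* of $M$ is an element of $eM\setminus JM$.

**Paths.** By a *path* we always mean one outside $I$. We write $|q|$ for its length and put $|0|=\infty$. For a nontrivial path $q$, let

* $\bar q$ be the longest path with $\bar q q\neq0$;
* $q^+$ be the path of the form $q\gamma$ with $\gamma$ an arrow, or $0$ if there is none;
* $q^\circ$ be the arrow that ends where $q$ ends but is not the last arrow of $q$, or $0$ if there is none.

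The axioms have the following consequences.

**(S1)** The paths with a given first arrow are initial parts of the longest among them, and dually for a given last arrow. In particular, $qJ=q^+\Lambda$.

**(S2)** If $r,q$ are nontrivial paths and $rq\ne0$, then $rq^\circ=0$.

Let $P$ be a direct sum of modules $\Lambda e_i$. Its basis of paths gives two more facts.

**(P1)** $\gamma P\cap\delta P=0$ for distinct arrows $\gamma,\delta$.

**(P2)** Let $r,q$ be paths with $rq\neq0$, and let $\epsilon$ be the end point of $q$. Suppose $z\in\epsilon P$ and $rz=0$. Then $z\in qJP+q^\circ P$ if $q$ is nontrivial, and $z\in JP$ if $q$ is trivial.

For (P2), note that multiplication by $r$ is injective on the paths it does not annihilate. So $r$ annihilates each path occurring in $z$, and none of these can be a terminal part of $q$.

**Words.** We identify a *word* with its graph. This is a finite or infinite line of nodes joined by directed edges. Each node is labeled by a vertex of $\Gamma$, its *type*, and the edges are labeled compatibly by arrows. The labels along any directed walk must form a path, and two edges that leave the same node, or enter the same node, must have different labels.

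A *peak* is a node that no edge enters, and a *sink* is one that no edge leaves. The nontrivial paths leading from peaks to sinks are the *syllables*. A word is *centered at $e$* if a peak $x_0$ of type $e$ is distinguished. Reading along the line gives the notation
$$\cdots p_{-1}^{-1}q_{-1}\,p_0^{-1}q_0\,p_1^{-1}q_1\cdots$$
of [10], where $p_i$ and $q_i$ start at the peak $x_i$. Reading backwards gives the inverse word. Hence two centered words agree up to inversion exactly when their centered graphs are isomorphic. A word is *left and right periodic* if on each side it either stops or eventually repeats one block of syllables.

The *string module* $\operatorname{St}(w)$ has the nodes of $w$ as a basis, a node of type $e$ lying in $e\operatorname{St}(w)$. An arrow $\gamma$ sends $a$ to $b$ if there is an edge $a\xrightarrow{\gamma}b$, and to $0$ if no edge with this label leaves $a$. Allowing infinite linear combinations of nodes yields a module $\widehat{\operatorname{St}}(w)\supseteq\operatorname{St}(w)$, with equality for finite $w$. On either module, $b^*$ denotes the coefficient of the node $b$.

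**Functionals.** For a $K$-linear functional $f$ on $M$ and $\lambda\in\Lambda$, put $(f\lambda)(m)=f(\lambda m)$. We say that $f$ has *type $e$* if $fe=f$. Homomorphisms $M\to\Lambda e/Je$ are the same as functionals $f$ of type $e$ with $fJ=0$. In particular, a word centered at $e$ has a *canonical map* $x_0^*:\operatorname{St}(w)\to\Lambda e/Je$.

We will use the following extension principle twice.

**(E)** Let $q$ be a path ending in $\epsilon$, and let $p\in\epsilon\Lambda$. If $f(m)=0$ whenever $qm\in pM$, then there is a functional $g$ of type $\epsilon$ with $gq=f$ and $gp=0$.

Indeed, $qm+pm'\mapsto f(m)$ is well defined on $qM+pM$ and extends to $\epsilon M$.

**Lemma 1.** *For each peak and each sink $b$ of a word $w$, let $g_b$ be a functional on $M$ of the same type as $b$. Assume that*

(a) *$g_xJ=0$ for each peak $x$;*

(b) *$g_cq=g_x$ whenever a syllable $q$ leads from a peak $x$ to a sink $c$;*

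(c) *$g_cq^\circ=0$ if, in the situation of* (b)*, $c$ is an end of $w$.*

*Then there is a homomorphism $g:M\to\widehat{\operatorname{St}}(w)$ with $b^*g=g_b$ for all these nodes $b$.*

*Proof.* If $b$ is an interior node of a syllable and the path $r$ leads from $b$ to the sink $c$, put $g_b=g_cr$. Define $g(m)=\sum_b g_b(m)\,b$. We must check that $g_b\gamma=g_a$ if there is an edge $a\xrightarrow{\gamma}b$, and that $g_b\gamma=0$ if no edge labeled $\gamma$ enters $b$.

The first condition holds by (b) and the definition. The second holds at peaks by (a), at interior nodes of syllables by (S2), and at sinks ending $w$ by (c). Any other sink is entered by two edges, and no third arrow ends at its vertex. ∎

## 3. Syzygies and the relations of top elements

Fix an arrow $\alpha$, starting at $e$. An *$\alpha$-pair* is a pair $(q,p)$ in which $q$ is a path with first arrow $\alpha$, and $p$ is either $0$ or a path with last arrow $q^\circ$. We also count $(0,0)$ as an $\alpha$-pair. Put
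$$(q,p)<(q',p')\quad\text{if}\quad |q|<|q'|,\quad\text{or}\quad q=q'\ \text{ and }\ |p|>|p'|.$$
By (S1), this is a total order on a finite set, with greatest element $(0,0)$.

A module $M$ *admits* $(q,p)$ if $qx\in pM$ for some top element $x$ of type $e$. We write $\Lambda(q,p)$ for the submodule of $\Lambda^2$ generated by $(q,p)$.

Suppose $q\ne0$ ends in $\epsilon$, and put $\bar p=\epsilon$ if $p=0$. By (S2), every nontrivial path annihilates $q$ or $p$. Hence $\Lambda(q,p)$ is the string module $\operatorname{St}(\bar p^{\,-1}\bar q)$, whose only peak is the generator $(q,p)$.

**Proposition 2.** *Let $M$ be any module. If $(q,p)$ is the least $\alpha$-pair admitted by $M$, then $\Lambda(q,p)$ is isomorphic to a direct summand of the first syzygy of $M$.*

*Proof.* We may assume $q\neq0$. Let $\epsilon$ be its end point, $\gamma$ its last arrow, and $\delta=q^\circ$. Write $M=P/U$, where $P$ is a direct sum of modules $\Lambda e_i$ and $U\subseteq JP$. By hypothesis, $U$ contains an element $u=qx+py$ in which $x$ is a top element of $P$ of type $e$. Let $\iota:\Lambda(q,p)\to U$ be the homomorphism sending $(q,p)$ to $u$. We claim that
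$$u\notin N:=\epsilon JU+\{z\in\epsilon U:\bar qz=0\}+\{z\in\epsilon U:\bar pz=0\}.$$

Suppose otherwise, and write accordingly $u=(\gamma u_1+\delta u_2)+z_1+z_2$. Here $u_1,u_2\in U$, and we may take $u_1$ to be fixed by the starting vertex of $\gamma$. By (P2), $z_1\in qJP+\delta P$. Since $py\in\delta P$, we can change $x$ by an element of $eJP$ to obtain a top element $x'$ with
$$qx'-\gamma u_1-z_2\in\delta P. \tag{1}$$

*Case $p\ne0$.* By (P2), there is $j\in JP$ with $z_2-pj\in\gamma P$. Then $qx'-\gamma u_1-z_2+pj$ lies in $\gamma P\cap\delta P=0$, so $qx'+pj\in U$. Thus $M$ admits $(q,p^+)<(q,p)$, a contradiction.

*Case $p=0$.* Now $z_2=0$, so (1) and (P1) give $qx'=\gamma u_1$. Write $q=\gamma r$ and apply (P2) to the equation $\gamma(rx'-u_1)=0$. If $r$ is trivial, we get $x'\in u_1+JP=JP$, which is false. Otherwise $rx'-u_1\in rJP+r^\circ P$. Then $M$ admits $(r,r^\circ)<(q,0)$, again a contradiction.

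This proves the claim. Choose a functional $f$ of type $\epsilon$ on $U$ with $f(u)=1$ and $f(N)=0$. Then $fJ=0$. Let $s\in\{\bar q,\bar p\}$ be nontrivial. If $z\in U$ and $sz\in s^\circ U$, then $sz=0$ by (P1), and so $f(z)=0$. By (E), there is a functional $g$ with $gs=f$ and $gs^\circ=0$.

Lemma 1 now provides a homomorphism $\rho:U\to\operatorname{St}(\bar p^{\,-1}\bar q)=\Lambda(q,p)$ whose coefficient at the peak is $f$. The endomorphism $\rho\iota$ fixes the generator modulo the radical. It is therefore surjective, hence bijective, and $\iota$ splits. ∎

**Definition 3.** The *critical pair* $(q_\alpha,p_\alpha)$ is the least $\alpha$-pair $(q,p)$ for which $\Lambda(q,p)$ has finite projective dimension. It exists because $(0,0)$ qualifies.

**Corollary 4.** *Let $M$ have finite projective dimension, and let $(q,p)<(q_\alpha,p_\alpha)$ be an $\alpha$-pair. For each functional $f$ on $M$ of type $e$ with $fJ=0$, there is a functional $g$, whose type is the end point of $q$, such that*
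$$gq=f\qquad\text{and}\qquad gp=0.$$
*If $M$ is a string module and $f=z^*$ for a peak $z$, then $qz$ is a node and one can take $g=(qz)^*$.*

*Proof.* Direct summands of the first syzygy of $M$ have finite projective dimension. By Proposition 2, $M$ therefore admits no pair below the critical one. So $qm\in pM$ forces $em\in JM$, whence $f(m)=0$, and (E) applies.

In the string case, $qz\notin pM$. Thus $qz$ is a node, and $(qz)^*q=z^*$. Since $pM$ is spanned by nodes, $(qz)^*$ vanishes on it. ∎

## 4. Background on approximations and phantoms

Let $\mathcal S^{<\infty}\subseteq\mathcal P^{<\infty}$ consist of the finite direct sums of finite dimensional string modules of finite projective dimension. Let $\mathcal A$ be either of these two categories, and let $M$ be finitely generated.

A map $\varphi:A\to M$ with $A\in\mathcal A$ is an *$\mathcal A$-approximation* if all maps from objects of $\mathcal A$ to $M$ factor through it. It is *minimal* if every endomorphism $\theta$ of $A$ with $\varphi\theta=\varphi$ is bijective. A minimal approximation is a direct summand of every other, and is unique up to isomorphism. The category $\mathcal A$ is *contravariantly finite* if each finitely generated module has an $\mathcal A$-approximation [2].

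**Theorem** (Auslander and Reiten [1]). *Consider a full subcategory of the finitely generated modules over a finite dimensional algebra. Assume that it contains the projectives and is closed under direct summands, extensions and kernels of epimorphisms. Then it is contravariantly finite if and only if every simple module has an approximation by it.*

These hypotheses hold for $\mathcal P^{<\infty}$.

Phantoms were introduced in [7], and we use the definition in [10]. A module $H$ is an *$\mathcal A$-phantom* of $M$ if, for each finitely generated submodule $N\subseteq H$, there is $C\in\mathcal A$ with the following property: whenever $X\in\mathcal A$ and all maps $C\to M$ factor through a given map $X\to M$, the module $N$ is a subfactor of $X$.

A map $H\to M$ is an *effective $\mathcal A$-phantom* if $H$ is both an $\mathcal A$-phantom of $M$ and a direct limit of objects of $\mathcal A$, and all maps from objects of $\mathcal A$ to $M$ factor through it.

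## 5. Statement of the main result

**Theorem 5** (Huisgen-Zimmermann and Smalø). *Let $S_i=\Lambda e_i/Je_i$ for $1\le i\le n$. There are centered words $w_i$, unique up to inversion, with the following properties.*

**(I)** *The word $w_i$ is centered at $e_i$ and is left and right periodic. It can be computed from $\Gamma$ and $I$ in a number of steps polynomial in $\dim_K\Lambda$.*

**(II)** *The module $\operatorname{St}(w_i)$ has finite projective dimension, and its canonical map $\varphi_i:\operatorname{St}(w_i)\to S_i$ is an effective $\mathcal S^{<\infty}$-phantom.*

**(III)** *The category $\mathcal P^{<\infty}$ is contravariantly finite if and only if all $w_i$ are finite. For each $i$, the following are equivalent:*

(i) *$w_i$ is finite;*

(ii) *$S_i$ has a $\mathcal P^{<\infty}$-approximation;*

(iii) *$\varphi_i$ is the minimal $\mathcal P^{<\infty}$-approximation of $S_i$;*

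(iv) *$S_i$ has an $\mathcal S^{<\infty}$-approximation;*

(v) *$\varphi_i$ is the minimal $\mathcal S^{<\infty}$-approximation of $S_i$.*

*When these conditions hold, the top of $\operatorname{St}(w_i)$ has dimension at most $4n$.*

We construct the words in Section 6 and prove the theorem in Section 7. From now on, we fix a simple module $S=\Lambda e/Je$.

## 6. The characteristic words

**Construction 6.** Let $x$ be a peak and $\alpha$ an arrow starting at its vertex. *Attaching the $\alpha$-arm at $x$* means the following.

* If $p_\alpha\neq0$, attach two syllables
$$x\xrightarrow{\ q_\alpha\ }c\xleftarrow{\ p_\alpha\ }x',$$
creating a new peak $x'$. If an arrow $\alpha'$ other than the first arrow of $p_\alpha$ starts at the vertex of $x'$, the construction continues with the $\alpha'$-arm at $x'$. Otherwise it stops.
* If $p_\alpha=0$, attach one syllable $x\xrightarrow{r_\alpha}c$ and stop. Here $r_\alpha$ is the longest path with first arrow $\alpha$ and length less than $|q_\alpha|$. When $q_\alpha=\alpha$, there is no such path and the arm is empty.

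Start with a node $x_0$ of type $e$, and run this process for each of the at most two arrows starting at $e$. The resulting centered word $w$ is the *characteristic word* of $S$.

We number the peaks $x_i$ consecutively along $w$, write $\varphi:\operatorname{St}(w)\to S$ for the canonical map, and put $H_k=\sum_{|i|<k}\Lambda x_i$ for $k\geq 1$. These submodules exhaust $\operatorname{St}(w)$.

**Proposition 7.** *The module $\operatorname{St}(w)$ has finite projective dimension. It is the direct limit of modules $A_k\in\mathcal S^{<\infty}$, $k\ge1$, such that the map $A_k\to\operatorname{St}(w)$ carries a submodule of $A_k$ isomorphically onto $H_k$.*

*Proof.* Let $P=\bigoplus_i\Lambda\xi_i\to\operatorname{St}(w)$ be the projective cover with $\xi_i\mapsto x_i$, and let $U$ be its kernel. The radical $JP$ is the direct sum of the uniserial branches $\Lambda\beta\xi_i$, where $\beta$ is an arrow starting at the vertex of $x_i$. Each branch belongs to exactly one arm, empty arms included. Namely, the $\alpha$-arm at $x_i$ accounts for $\Lambda\alpha\xi_i$ and, if it creates a peak $x_j$, for the branch containing $p_\alpha\xi_j$.

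Different arms share only peaks, so $U$ is the direct sum of the kernels belonging to the individual arms. If $p_\alpha=0$, this kernel is $\Lambda q_\alpha\xi_i$. Otherwise, by (S2), it is
$$K(q_\alpha\xi_i-p_\alpha\xi_j)+Jq_\alpha\xi_i+Jp_\alpha\xi_j=\Lambda(q_\alpha\xi_i-p_\alpha\xi_j).$$
In both cases it is isomorphic to $\Lambda(q_\alpha,p_\alpha)$. As there are finitely many arrows, $U$ has finite projective dimension.

Let $P_k=\bigoplus_{|i|\le k}\Lambda\xi_i$, let $U_k$ be the sum of the kernels for the arms attached at peaks $x_i$ with $|i|<k$, and put $A_k=P_k/U_k$. Then $A_k$ has finite projective dimension, and $\varinjlim A_k=P/U$. The same kernel computation shows that $A_k$ is a finite string module: its word results from Construction 6 when $(0,0)$ replaces the critical pairs at those of $x_k,x_{-k}$ that exist. The arms attached at the $x_i$ with $|i|<k$ are unchanged, so these peaks generate a copy of $H_k$. ∎

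We regard $H_k$ as a submodule of $A_k$ as well, and write $\psi_k$ for the composite $A_k\to\operatorname{St}(w)\xrightarrow{\varphi}S$.

**Example 8** (the algebra of [11]). Take arrows $\alpha,\beta:1\to2$ and $\gamma:2\to1$, with $\alpha\gamma=\beta\gamma=\gamma\beta=0$. The modules $\Lambda\alpha$ and $\Lambda(\beta,\alpha)$ are projective, whereas $\Lambda\beta\cong S_2$ and $\Lambda\gamma\cong S_1$ have infinite projective dimension. The critical pairs of $\alpha,\beta,\gamma$ are therefore $(\alpha,0)$, $(\beta,\alpha)$, $(0,0)$. We obtain $w_1=\beta\alpha^{-1}\beta\alpha^{-1}\cdots$ and $w_2=\gamma$.

## 7. Proof of the main result

We keep the notation of Section 6. For a map $g$ into $\widehat{\operatorname{St}}(w)$ and a node $b$, we write $g_b=b^*g$.

**Lemma 9.** *Let $M$ be any module of finite projective dimension and $f:M\to S$ a homomorphism.*

(a) *There is a homomorphism $g:M\to\widehat{\operatorname{St}}(w)$ with $x_0^*g=f$.*

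(b) *Suppose $M=\operatorname{St}(v)$ and $f=z^*$ for a peak $z$ of $v$. Then $g$ can be chosen as follows. The nodes $b$ with $g_b\ne0$ form a connected subgraph $w'$ of $w$ containing $x_0$, and $g_b=\sigma(b)^*$ for an embedding $\sigma:w'\to v$ of labeled graphs with $\sigma(x_0)=z$.*

*Proof.* (a) Put $g_{x_0}=f$ and work outwards. Consider the $\alpha$-arm at a peak $x$, where $g_x$ is already defined and $g_xJ=0$.

If $p_\alpha\neq0$, apply Corollary 4 to the pair $(q_\alpha,p_\alpha^+)$. It gives $g_c$ with $g_cq_\alpha=g_x$ and $g_cp_\alpha^+=0$. Put $g_{x'}=g_cp_\alpha$. Then $g_{x'}J=g_cp_\alpha^+\Lambda=0$, so we can continue.

If $p_\alpha=0$ and the arm is not empty, apply Corollary 4 to $(r_\alpha,r_\alpha^\circ)$. It gives $g_c$ with $g_cr_\alpha=g_x$ and $g_cr_\alpha^\circ=0$.

Lemma 1 now yields $g$.

(b) At each step, choose $g_c=0$ if $g_x=0$. If $g_x=y^*$ for a node $y$, then $y$ is a peak because $g_xJ=0$, and we choose the coefficient functional supplied by Corollary 4. A coefficient functional multiplied by a path is another such functional or zero. Hence each $g_b$ is zero or of the form $\sigma(b)^*$. Once a zero occurs, all functionals further out are zero, so $w'$ is connected.

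For an edge $a\xrightarrow{\gamma}b$ of $w'$, the equation $\sigma(b)^*\gamma=\sigma(a)^*$ says that $\sigma(a)\xrightarrow{\gamma}\sigma(b)$ is an edge of $v$. Two edges at one node differ in label or direction, so their images are different. Thus $\sigma$ runs along the line $v$ without turning back, and is injective. ∎

Let $B_m$ be the finite set of nodes of $w$ that are at most $m$ edges away from $x_0$.

**Lemma 10.** *Let $m\geq1$, let $H\subseteq\operatorname{St}(w)$ be a submodule containing $B_{2m}$, and let $\theta:H\to\widehat{\operatorname{St}}(w)$ be a homomorphism with $x_0^*\theta=\varphi|_H$. Put $t(a,b)=b^*\theta(a)$. Then the matrix $\big(t(a,b)\big)_{a,b\in B_m}$ has diagonal entries $1$ and determinant $1$. In particular, $\theta$ is injective on the span of $B_m$.*

*Proof.* Suppose $a\in B_{2m-1}$ and $t(a,b)\ne0$. Two matching rules hold.

* An edge $b\xrightarrow{\gamma}b'$ is matched by an edge $a\xrightarrow{\gamma}a'$, since $(b')^*\theta(\gamma a)=t(a,b)\neq0$.
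* An edge $a'\xrightarrow{\gamma}a$ is matched by an edge $b'\xrightarrow{\gamma}b$, since $(b^*\gamma)\theta(a')=t(a,b)\neq0$.

In both cases $t(a',b')=t(a,b)$. Starting from $t(x_0,x_0)=1$, we conclude that all diagonal entries are $1$.

Now suppose that $a_1,\dots,a_l\in B_m$ are distinct, $l\geq2$, and
$$t(a_1,a_2)\,t(a_2,a_3)\cdots t(a_l,a_1)\neq0. \tag{2}$$
Apply the first rule backwards around this cycle, or the second forwards. It follows that each edge at $a_1$ is matched at every $a_i$ by an edge with the same label and direction. Sliding all the $a_i$ along these edges keeps them distinct and preserves (2).

In at most $m$ slides we can bring $a_1$ to $x_0$. Before each slide all the nodes lie in $B_{2m-1}$, so the rules remain applicable. At the end $a_l\neq x_0$, and so $t(a_l,x_0)=\varphi(a_l)=0$. This contradicts (2).

Hence only the identity permutation contributes to the determinant. ∎

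**Proof of Theorem 5.** We show that the characteristic word $w$ of $S$ has the asserted properties and is the only such word.

**(I)** In Construction 6, the $\alpha$-arm and the next arrow $\alpha'$ depend only on $\alpha$. There are at most $2n$ arrows. So on each side, after at most $2n$ arms, the process stops or returns to an earlier arrow. This proves periodicity and reduces the computation of $w$ to that of the critical pairs.

Let $d=\dim_K\Lambda$. We list the $d$ paths by adding one arrow at a time, and then have at most $d^2$ pairs to examine. Let $(q,p)$ be a pair with $q\neq0$ ending in $\epsilon$. The kernel of the projective cover $\Lambda\epsilon\to\Lambda(q,p)$ is spanned by paths. It is thus a direct sum of at most two left ideals $\Lambda s$: for each arrow starting at $\epsilon$, take the shortest path $s$ with that first arrow and $sq=sp=0$, if there is one.

This applies in particular to $\Lambda q\cong\Lambda(q,0)$. Following the method of [8], form a directed graph on the nontrivial paths, with an edge $q\to s$ for each such summand $\Lambda s$ of the syzygy of $\Lambda q$. Then $\Lambda q$ has finite projective dimension exactly when no oriented cycle can be reached from $q$. The graph has fewer than $d$ vertices. So we can test every $\Lambda s$, and hence every $\Lambda(q,p)$, in polynomially many steps.

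**(II)** By Proposition 7, $\operatorname{St}(w)$ has finite projective dimension and is a direct limit of objects of $\mathcal S^{<\infty}$.

Let $\operatorname{St}(v)\in\mathcal S^{<\infty}$. The maps $\operatorname{St}(v)\to S$ are spanned by the $z^*$, where $z$ is a peak of type $e$. For each of these, the graph $w'$ in Lemma 9(b) is finite because it embeds in $v$. So $g$ takes its values in $\operatorname{St}(w)$. Hence all maps from objects of $\mathcal S^{<\infty}$ to $S$ factor through $\varphi$.

The phantom property, with $C=A_k$, follows from a stronger statement.

> **(∗)** For each finitely generated submodule $N\subseteq\operatorname{St}(w)$ there is an integer $k$ with the following property. If $X$ has finite projective dimension and $\psi_k$ factors through a map $f:X\to S$, then $N$ embeds in $X$.

To prove it, choose $m\geq 1$ such that $N$ lies in the span of $B_m$, and $k$ such that $B_{2m}\subseteq H_k$. Write $\psi_k=fh$ with $h:A_k\to X$, and write $f=x_0^*g$ by Lemma 9(a). Lemma 10 applies to $\theta=gh|_{H_k}$ and shows that $h$ is injective on $N$.

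**(III)** Suppose $w$ is finite. Then $\widehat{\operatorname{St}}(w)=\operatorname{St}(w)\in\mathcal S^{<\infty}$. By Lemma 9(a), $\varphi$ is an approximation for both categories, and by Lemma 10, with $m$ large, it is minimal. Thus (i) implies (iii) and (v), which in turn imply (ii) and (iv), respectively.

Conversely, let $X\to S$ be an approximation for either category. All $\psi_k$ factor through it. By (∗), every finitely generated submodule of $\operatorname{St}(w)$ embeds in the finite dimensional module $X$, so $w$ is finite. The five conditions are therefore equivalent. The criterion for contravariant finiteness now follows from the theorem of Auslander and Reiten.

For the bound, let $w$ be finite, with $l$ peaks on one side of $x_0$. The arms creating these peaks belong to $l$ different arrows $\alpha$, all with $p_\alpha\ne0$. If $l=2n$, then two arrows start at every vertex and $p_\alpha\ne0$ for every arrow, so the construction cannot stop. Hence $l\le2n-1$. The dimension of the top of $\operatorname{St}(w)$ is the number of peaks, which is thus at most $4n-1$.

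**Uniqueness.** Let $v$ be a word centered at $e$, with center $z$, that satisfies (II). Then $\operatorname{St}(v)$ has finite projective dimension, and $\psi_k=z^*h_k$ for suitable maps $h_k:A_k\to\operatorname{St}(v)$. Choose $g$ and $\sigma:w'\to v$ for $f=z^*$ as in Lemma 9(b).

Let $b$ be a node of $w$. For large $k$, Lemma 10 applied to $gh_k|_{H_k}$ gives $g_b(h_k(b))=1$. Hence $w'=w$, and the node $\sigma(b)$ occurs in $h_k(b)$.

If an edge labeled $\gamma$ leaves $\sigma(b)$, then $h_k(\gamma b)=\gamma h_k(b)\ne0$, so such an edge leaves $b$. If an edge labeled $\gamma$ enters $\sigma(b)$, then $g_b\gamma=\sigma(b)^*\gamma\ne0$, so such an edge enters $b$. Thus every edge of $v$ that meets $\sigma(w)$ belongs to $\sigma(w)$. Since $v$ is connected, $\sigma$ is an isomorphism of centered graphs, and $v$ equals $w$ up to inversion. ∎

## 8. Concluding remarks

By uniqueness, the words of Construction 6 are the characteristic words of [10]. The proof shows that property (II) alone determines them.

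Statement (∗) puts no condition on $X$ beyond finite projective dimension. So $\operatorname{St}(w)$ is also a $\mathcal P^{<\infty}$-phantom of $S$, and its finitely generated submodules occur as submodules, not merely subfactors, of the modules $X$ in question. The announcement [9] describes these modules as $\mathcal P^{<\infty}$-phantoms, while [10, Theorem 5] asserts the phantom property for $\mathcal S^{<\infty}$.

Finally, Lemma 9(a) shows what is missing from $\operatorname{St}(w)$ when it fails to be effective for $\mathcal P^{<\infty}$: infinite sums of nodes. In Example 8, the module $\Lambda e_1/\Lambda(\alpha-\beta)$ has projective dimension $1$. As observed in [10, Section 8], its projection onto $S_1$ does not factor through $\operatorname{St}(w_1)$. It does factor through $\widehat{\operatorname{St}}(w_1)$, by way of $e_1\mapsto x_0+x_1+x_2+\cdots$.
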